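\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\area}{\operatorname{area}}
\newcommand{\stm}[2]{\par\medskip\noindent{\bf #1}\quad{\it #2}\par\medskip}
\newcommand{\pf}{{\it Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\begin{document}
\begin{center}
{\LARGE\bf Closed Geodesics and the Rigidity of\\[2mm] Complex Projective Space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Under a positive lower bound on the holomorphic sectional curvature, the shortest closed geodesic of a K\"ahler manifold is longest exactly for the Fubini--Study metric. If it is nearly that long, the manifold is biholomorphic to complex projective space.
\end{abstract}

\section{Introduction}

Throughout this paper, $M$ is a complete connected K\"ahler manifold of complex dimension $n$, with complex structure $J$ and K\"ahler form $\omega$. The holomorphic sectional curvature $H(v)$ of a unit vector $v$ is the sectional curvature of the plane spanned by $v$ and $Jv$. We ask how a positive lower bound on $H$, normalized as $H\ge 4$, restricts the closed geodesics of $M$. Such a manifold is compact [Tu], so it has a shortest closed geodesic, whose length we call $L$. The model is $\CP^n$ with the Fubini--Study metric of $H\equiv4$, on which $L=\pi$. Our result is the following.

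\stm{Main Theorem.}{Let $M$ satisfy $H\ge4$.

{\rm(a)} We have $L\le\pi$, with equality if and only if $M$ is holomorphically isometric to $\CP^n$ with its Fubini--Study metric.

{\rm(b)} There is a number $\ep(n)>0$, depending only on $n$, such that $M$ is biholomorphic to $\CP^n$ whenever $L>\pi-\ep(n)$.}

The inequality $L\le\pi$ alone also follows from the classical index comparison. The substance of the theorem lies in the cases of equality and near equality. No other bound on the curvature is assumed, and none on the volume or the injectivity radius. The condition $H\ge4$ does not force the Ricci curvature to be nonnegative, so neither Toponogov's theorem nor Gromov's precompactness theorem applies.

Let us compare this with what is known for the sectional curvature $K$ of a closed Riemannian manifold $N$. The rigidity statement below is contained in a stronger theorem of Rademacher [Ra], to which we refer for its earlier history.

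\stm{Theorem A.}{If $N$ is simply connected and $K\ge1$, then $N$ has a closed geodesic of length at most $2\pi$. If there is none shorter than $2\pi$, then $N$ is the unit sphere.}

On surfaces, M\'aximo and Stufflebeam [MS] proved a corresponding stability theorem. For manifolds other than spheres, the bound is halved.

\stm{Theorem B {\rm (Ballmann, Thorbergsson and Ziller [BTZ])}.}{If $K\ge1$ and $N$ is not a homotopy sphere, then $N$ has a closed geodesic of length at most $\pi$.}

The projective spaces attain this bound. When also $K\le4$, equality is governed by Berger's minimal diameter theorem (see [CE]). We know of no treatment of the equality case, or of near equality, without an upper curvature bound. The Main Theorem settles both questions in the K\"ahler category, where $H\ge4$ takes the place of $K\ge1$.

Not every sharp comparison for $H$ is rigid. Tsukamoto [Tu] showed that the diameter is at most $\pi/2$. But if both factors of $\CP^1\times\CP^{n-1}$ are given $H\equiv8$, the product has $H\ge4$ and diameter $\pi/2$. Diameter rigidity therefore needs further hypotheses; see [CLZ]. The volume, on the other hand, does single out the model.

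\stm{Theorem C {\rm (Datar and Seshadri [DS])}.}{If $H\ge4$, then $\operatorname{vol}M\le\pi^n/n!$, with equality only for the Fubini--Study metric.}

Sha [Sh] and Tsiamis [Ti] obtained sharp bounds for the least area of a nontrivial 2-cycle, already under a lower bound on the scalar curvature. These theorems do not say what happens when $L$ is near $\pi$. The main step in (b) is to turn a lower bound on $L$ into a nearly sharp lower bound on the area of every rational curve. It has the following further consequence.

\stm{Corollary.}{For every $n$ and $\delta>0$ there is an $\ep>0$ with the following property. If $H\ge4$ and $L>\pi-\ep$, then $\operatorname{vol}M>(1-\delta)\pi^n/n!$, and the average of $|H-4|$ over the unit tangent bundle is less than $\delta$.}

Two of our tools are adapted from other settings. The concavity argument of \S3 is that of Bavard and Pansu [BP] and Bray [Br] for the isoperimetric profile, applied here to loops and their symplectic area. The estimate of holomorphic sections by their level sets in \S4 follows Nicola and Tilli [NT] and Kulikov [Ku].

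Our value of $\ep(n)$ is effective but extremely small, and we do not determine the best one. The product above has $L=\pi/\sqrt2$. We do not know whether $L>\pi/\sqrt2$ is enough for the conclusion of (b).

\section{Preliminaries}

Here we fix notation and record the standard facts that we shall use. We put $\omega(X,Y)=\langle JX,Y\rangle$. A {\it loop} is a rectifiable curve $\gamma:\R/\Z\to M$, and $\ell(\gamma)$ is its length. We call $\gamma$ {\it short} if $\ell(\gamma)<L$. For a homotopy $h(s,t)$ of loops $t\mapsto h(s,t)$, we write
$$\int h^*\omega=\iint\omega(\partial_sh,\partial_th)\,ds\,dt .$$
This depends only on the homotopy class of $h$ relative to its end loops, so it makes sense when $h$ is merely continuous.

\stm{Proposition 1.}{Let $M$ be compact. There is a real function $A$ on the short loops with the following properties.

{\rm(i)} $A$ vanishes on constant loops, and $A(\gamma_1)-A(\gamma_0)=\int h^*\omega$ for every homotopy $h$ from $\gamma_0$ to $\gamma_1$ through short loops.

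{\rm(ii)} $A$ is invariant under reparametrization and changes sign with the orientation.

{\rm(iii)} If short loops $\gamma_j$ converge uniformly to a short loop $\gamma$, then $A(\gamma_j)\to A(\gamma)$.}

\pf Let $\Lambda$ be the space of $H^1$ loops with energy $\int_0^1|\gamma'|^2<L^2$. The only critical points of the energy in $\Lambda$ are the constant loops, so $\Lambda$ deformation retracts onto them (see [Kl]). Hence every short loop can be contracted through short loops. Let $A$ be the integral of $\omega$ over such a contraction.

Two contractions of the same loop form a path of short loops with constant ends. Passing to finely inscribed geodesic polygons of constant speed, we make it a path in $\Lambda$. The retraction deforms this into a path of constant loops, so its integral is zero. Thus $A$ is well defined, and (i) and (ii) follow.

For (iii), inscribe polygons in $\gamma_j$ and $\gamma$ at the same finely spaced parameter values. Going through these polygons, we join $\gamma_j$ to $\gamma$, for large $j$, by a uniformly small homotopy through short loops. Its integral equals that of the pointwise geodesic homotopy, which tends to zero. \qed

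By (i), $A$ is a $C^1$ function on the short $H^1$ loops, with
\begin{equation}\label{dA}
dA_\gamma(V)=\int\omega(V,\gamma')\,dt=-\int\langle V,J\gamma'\rangle\,dt .
\end{equation}
In particular, $dA_\gamma\neq0$ unless $\gamma$ is constant.

Next we turn to the complex geometry of $M$.

\stm{Theorem D {\rm (Tsukamoto [Tu], Yang [Y])}.}{If $H\ge4$, then $M$ is compact, simply connected and projective, and $h^{2,0}(M)=0$.}

By Berger's formula [Be], the scalar curvature at a point is $n(n+1)$ times the average of $H$ there. So if $\overline H$ is the average of $H$ over the unit tangent bundle, then
\begin{equation}\label{berger}
c_1(M)\cdot[\omega]^{n-1}=\frac{n+1}{4\pi}\,\overline H\,[\omega]^n .
\end{equation}

\stm{Theorem E {\rm (Mori [Mo], Wi\'sniewski [Wi], Cho, Miyaoka and Shepherd-Barron [CMS])}.}{Let $X$ be a projective manifold of dimension $n$ other than $\CP^n$. Its closed cone of curves is generated by its part on which $c_1(X)\le0$ and by rational curves $C$ with $0<c_1(X)\cdot C\le n$.}

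The cone theorem gives this with $n+1$ in place of $n$. If an extremal ray has length $n+1$, Wi\'sniewski's inequality shows that its contraction maps $X$ to a point. Then $X$ is Fano, every rational curve has $c_1(X)\cdot C\ge n+1$, and $X=\CP^n$ by [CMS].

The next statement is proved as in [Sh] and [Ti]. We repeat the argument because we need the spheres to be holomorphic.

\stm{Proposition 2.}{Suppose that $H\ge4$ and that every rational curve in $M$ has area at least $a>n\pi/(n+1)$. Then $M$ is biholomorphic to $\CP^n$.}

\pf Suppose it is not. Since $h^{2,0}=0$, the class $[\omega]-(a/n)c_1(M)$ is that of a real divisor, and it is nef by Theorem E. Intersecting with $[\omega]^{n-1}$ and using \eqref{berger}, we get $1\ge a(n+1)/(n\pi)$, contrary to the hypothesis. \qed

We shall also need a curvature-free result on discs. Corners in the boundary are allowed, since they can be rounded off.

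\stm{Theorem F {\rm (Liokumovich, Nabutovsky and Rotman [LNR])}.}{Let $\Delta$ be a Riemannian disc and $p\in\partial\Delta$. Then $\partial\Delta$ can be contracted to $p$ through loops based at $p$ of length at most
$$2\ell(\partial\Delta)+686\sqrt{\area\Delta}+2\operatorname{diam}\Delta .$$}

\section{Proof of the Main Theorem}

From now on $M$ satisfies $H\ge4$. Part (b) rests on the following estimate, whose proof occupies \S4.

\stm{Lemma 1.}{For every $\delta>0$ there is an $\ep>0$, independent of $M$ and $n$, such that if $L>\pi-\ep$, then every nonconstant holomorphic map $\CP^1\to M$ has area greater than $\pi-\delta$.}

Both this lemma and part (a) come from an isoperimetric inequality for short loops, which we derive first.

Let $b\in(0,\infty]$ be the supremum of $A$. It is not attained, by \eqref{dA}. Every $a\in[0,b)$ is a value of $A$, because short loops contract through short loops. For such $a$, set
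$$e(a)=\inf\{\ell(\gamma)^2\,:\,\gamma\hbox{ is short and }A(\gamma)=a\}<L^2 .$$
The Arzel\`a--Ascoli theorem and Proposition 1(iii) show that this infimum is attained and that $e$ is lower semicontinuous. They also show that
\begin{equation}\label{end}
e(a)\to L^2\quad\hbox{as }a\to b,\qquad\hbox{if }b<\infty ,
\end{equation}
since otherwise a limit of minimizers would be a short loop with $A=b$.

\stm{Lemma 2.}{The function $e(a)+4a^2$ is concave on $(0,b)$.}

\pf Let $\gamma$ be a minimizer for $a\in(0,b)$, of length $\ell>0$. When parametrized with constant speed, it also minimizes the energy under the constraint $A=a$. By \eqref{dA} and the Lagrange multiplier rule, $\gamma$ is smooth and its unit tangent $T$ satisfies $\nabla_TT=\kappa JT$ for a constant $\kappa$.

Consider the loops $\gamma_s=\exp_\gamma(sJT)$, which are short for small $s$. The variation field $V=JT$ has $\nabla_TV=-\kappa T$, which is tangent to $\gamma$. Writing primes for derivatives at $s=0$ and integrating with respect to arclength, we obtain
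$$\ell'=-\kappa\ell,\qquad \ell''=-\int_\gamma H(T),$$
$$A'=\int_\gamma\omega(V,T)=-\ell,\qquad A''=\int_\gamma\omega(V,\nabla_TV)=\kappa\ell .$$
As $A'\ne0$, we may use $A$ as the parameter of the variation. At $A=a$,
$$\frac{d^2(\ell^2)}{dA^2}=\frac{(\ell^2)''A'-(\ell^2)'A''}{(A')^3}=-\frac2\ell\int_\gamma H(T)\le-8 .$$
So at every point, $e(a)+4a^2$ is touched from above by a smooth function whose second derivative there is nonpositive. It is therefore upper semicontinuous, hence continuous, and concave. \qed

\stm{Lemma 3.}{For every unit vector $v$, we have $e(a)\le4\pi a-H(v)a^2+o(a^2)$ as $a\to0$.}

\pf Take the loop $t\mapsto\exp\big(r(\cos t\,v+\sin t\,Jv)\big)$, $0\le t\le2\pi$, and contract it radially. The plane of $v$ and $Jv$ has curvature $H=H(v)$, and $J$ is parallel along the radial geodesics. The Taylor expansion of Jacobi fields therefore gives
$$\ell=2\pi r\Big(1-\frac{Hr^2}6+O(r^3)\Big),\qquad A=\pi r^2\Big(1-\frac{Hr^2}{12}+O(r^3)\Big).$$
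Hence $\ell^2=4\pi A-HA^2+o(A^2)$. \qed

\stm{Lemma 4.}{We have $L\le\pi$, and every short loop satisfies
\begin{equation}\label{iso}
\ell^2\ge4L|A|-4A^2\qquad\hbox{and}\qquad \ell^2\ge L^2|A|/\pi .
\end{equation}}

\pf By Lemmas 2 and 3, the quotient $(e(a)+4a^2)/a$ is nonincreasing and at most $4\pi$. Since $e\ge0$, this gives $b\le\pi$. Then \eqref{end} yields
$$4\pi\ge\frac{e(a)+4a^2}a\ge\frac{L^2+4b^2}b\ge4L\qquad(0<a<b).$$
Thus $L\le\pi$ and $e(a)\ge4La-4a^2$. The function $e$ is itself concave, so also $e(a)\ge L^2a/b\ge L^2a/\pi$. Loops with $A<0$ are covered by reversing the orientation. \qed

Now suppose that $L=\pi$. Then $e(a)\ge4\pi a-4a^2$, and Lemma 3 gives $H(v)\le4$ for every $v$. So $H\equiv4$. A complete simply connected K\"ahler manifold with $H\equiv4$ is the Fubini--Study $\CP^n$ [KN, Chapter IX, \S7]. This proves (a).

Part (b) follows from Proposition 2 and Lemma 1 with $\delta=\pi/(2n+2)$.

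For the Corollary, we may assume by (b) that $M$ is biholomorphic to $\CP^n$. If its lines have area $a$, then $\operatorname{vol}M=a^n/n!$, and $\overline H=4\pi/a$ by \eqref{berger}. So $a\le\pi$, and the average of $|H-4|$ is $4\pi/a-4$. By Lemma 1, $a$ is as close to $\pi$ as we wish when $\ep$ is small. It remains only to prove Lemma 1.

\section{Proof of Lemma 1}

We shall transfer \eqref{iso} to a rational curve and then count holomorphic sections of a line bundle on it. The difficulty is that a short loop on the curve may enclose an area different from $A$, as happens at a thin neck. We show that this cannot occur for a disc of small area, and we remove the necks by cutting and capping.

Assume that $L>\pi-\ep$, where $\ep\le1/100$ will be chosen at the end. Put
$$P=(1-\ep)(\pi-\ep),\qquad \psi(s)=\sqrt{4Ps-4s^2}\quad(0\le s\le1).$$
The function $\psi$ is increasing and concave, hence subadditive, and $2\sqrt s\le\psi(s)\le4\sqrt s$.

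Let a nonconstant holomorphic map $\CP^1\to M$ be given. If $n=1$, it is enough to treat the identity map of $M$. If $n\ge2$, we remove each branch point as follows. Choose holomorphic coordinates in which the branch point is $z=0$ and the first component of the map is nonconstant. Add to the second component a small multiple of $z\chi(z)$, where the cutoff $\chi$ has small support and equals 1 near 0. The new map is an immersion. It is holomorphic except on annuli, where it is $C^1$-close to a holomorphic immersion.

In either case we obtain an immersion $u:S\to M$ of a 2-sphere, homotopic to the map under consideration, with
\begin{equation}\label{cal}
u^*\omega\ge(1-\ep)\,d\!\area
\end{equation}
for the induced metric. We shall prove that $\area S\ge\pi-\delta/2$, and may assume for this that $\area S\le\pi$. Discs and annuli in $S$ are understood to be compact, with piecewise smooth boundary and no cusps. We set $s_0=10^{-8}$.

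\stm{Lemma 5.}{If $\Delta\subset S$ is a disc or an annulus of area $s\le s_0$, then $\ell(\partial\Delta)\ge\psi(s)$.}

\pf Let $\rho=10^{-3}$, and let $d$ be the distance to $\partial\Delta$ in $\Delta$. We first prove the lemma under the assumption $d\le\rho$. Since $\psi(s_0)<\rho$, we may suppose that $\ell(\partial\Delta)<\rho$.

If $\Delta$ is a disc, its diameter is at most $3\rho$. By Theorem F, its boundary contracts in $\Delta$ through loops of length less than 1.

If $\Delta$ is an annulus with oriented boundary curves $c_1$ and $c_2$, a shortest arc $\tau$ between them has length at most $2\rho$. Cutting along $\tau$ gives a disc whose perimeter and diameter are at most $5\rho$. By Theorem F, its boundary $c_1\tau c_2\tau^{-1}$ contracts through based loops of length less than $1/10$. Appending $\tau c_2^{-1}\tau^{-1}$, we see that $c_1$ is homotopic in $\Delta$ to $c_2^{-1}$ through loops of length less than 1.

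In both cases, Proposition 1, Stokes' theorem and \eqref{cal} give
$$\sum_iA(u\circ c_i)=\int_\Delta u^*\omega\ge(1-\ep)s ,$$
the sum being over the boundary curves. By the second inequality of \eqref{iso}, $\sum|A(u\circ c_i)|\le\rho^2$. The function $\sqrt{4Lx-4x^2}$ is increasing and subadditive on $[0,1]$. So the first inequality of \eqref{iso} gives
$$\ell(\partial\Delta)^2\ge4L(1-\ep)s-4s^2\ge\psi(s)^2 .$$

It remains to exclude the case $R:=\max d>\rho$. Let $d(x)=R$, and choose a smooth $f$ with $|f-d|<\rho/8$ and $|\nabla f|\le2$. For $t\in(R-\rho/2,R-\rho/4)$, take the component of $\{f\ge t\}$ that contains $x$. Add to it those components of its complement that do not meet $\partial\Delta$, and call the result $\Delta_t$. These sets decrease with $t$. For a regular value $t$, the set $\Delta_t$ is a disc or an annulus in the interior of $\Delta$.

A shortest path from a point of $\Delta_t$ to $\partial\Delta$ meets $\partial\Delta_t$ at a point where $d>R-5\rho/8$. So every point of $\Delta_t$ is within $\rho$ of $\partial\Delta_t$, and the first part of the proof applies to $\Delta_t$. Writing $s(t)=\area\Delta_t$, we find at every regular value that
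$$-s'(t)=\int_{\partial\Delta_t}\frac1{|\nabla f|}\ge\frac12\,\ell(\partial\Delta_t)\ge\sqrt{s(t)} .$$
As $s(t)$ is positive and monotone, integration over an interval of length $\rho/4$ gives $\sqrt{s_0}\ge\rho/8$. This is false. \qed

Call a disc in $S$ {\it large} if its area exceeds $s_0$. Lemma 5, applied to the complement of a tiny disc, shows that $\area S>s_0$. Hence there are large discs with arbitrarily short boundary.

Fix $\lambda_0\in(0,10^{-5}]$, and put $\lambda_{j+1}=\lambda_j^8$ and $k=\lceil2\pi/s_0\rceil$.

\stm{Lemma 6.}{There are a number $\lambda\in\{\lambda_0,\dots,\lambda_{k-1}\}$ and a large disc $D\subset S$, with smooth boundary of length $\nu\le2\lambda^8$, such that every large disc $\Delta\subset D$ satisfies:

{\rm(i)} $\ell(\partial\Delta)>\nu/2$;

{\rm(ii)} if $\ell(\partial\Delta)\le\lambda$, then $\area(D-\Delta)<s_0/2$.}

\pf Let $\alpha_j$ be the infimum of the areas of large discs with perimeter at most $\lambda_j$. This sequence is nondecreasing and lies in $[s_0,\pi]$. So $\alpha_{j+1}<\alpha_j+s_0/2$ for some $j<k$. Put $\lambda=\lambda_j$, and choose a large disc $D_0$ with perimeter at most $\lambda^8$ and area less than $\alpha_j+s_0/2$. Then (ii) holds for every $D\subset D_0$.

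Let $\nu_0$ be the infimum of the perimeters of large discs in $D_0$. It is positive, because $D_0$ is bi-Lipschitz to a Euclidean disc. Take for $D$ a smooth large disc in $D_0$ with perimeter less than $2\nu_0$. \qed

Let $Q$ be a round hemisphere whose equator has length $\nu$, so that $\area Q=\nu^2/2\pi$. Gluing it isometrically to $\partial D$, we obtain a sphere $\Sigma=D\cup Q$. In the smooth structure given by the normal collars of $\partial D$, its metric is continuous.

\stm{Lemma 7.}{Let $\Omega\subset\Sigma$ be a smoothly bounded domain, not necessarily connected, with area $s\le\lambda^2/100$ and perimeter $\ell$. Then
$$s\le9\ell^2\qquad\hbox{and}\qquad\psi(s)\le\ell+3\nu .$$}

\pf Both inequalities are trivial if $\ell\ge\lambda/2$. So let $\ell<\lambda/2$. By approximation, we may take $\partial\Omega$ transversal to $\partial D$.

We claim that each component $c$ of $\partial\Omega$ bounds a disc in $\Sigma$ of area at most $9l^2$, where $l=\ell(c)$. The curve $c$ cuts $D$ into pieces. They are discs, except for one annulus if $c$ lies in the interior of $D$.

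Suppose first that $l\ge\nu/4$. The pieces on either side of $c$ have total perimeter at most $l+\nu<\lambda$. On at least one side, all the pieces have area at most $s_0$. Indeed, if some piece is a large disc, Lemma 6(ii) shows that the opposite side will do; otherwise any side not containing the annulus will do. By Lemma 5, the area of this side is at most
$$\frac{(l+\nu)^2}4+\frac{\nu^2}{2\pi}\le9l^2 .$$

Suppose next that $l<\nu/4$. If $c\subset Q$, it bounds a disc in $Q$ of area at most $l^2$. If $c\subset D$, the disc it bounds in $D$ is not large by Lemma 6(i), so its area is at most $l^2/4$ by Lemma 5.

Otherwise $c\cap Q$ consists of arcs, of lengths $l_i<\nu/4$, with ends on the equator. Each arc lies in the half-ball of radius $l_i$ about one of its ends. It therefore cuts off from $Q$ a region that misses the pole, has area at most $2l_i^2$, and meets the equator in an arc of length at most $l_i$. Consider the side of $c$ that does not contain the pole. Its part in $Q$ lies in the union of these regions. Hence its pieces in $D$ are discs of total perimeter at most $l<\nu/2$. None of them is large, by Lemma 6(i), so by Lemma 5 the side has area at most $2l^2+l^2/4$. This proves the claim.

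Let $B$ be the union of the discs given by the claim. Then $\area B\le9\ell^2<s_0/2$. Since $\area\Sigma>s_0$, any two of these discs are nested or disjoint. So $\Sigma-B$ is connected. It misses $\partial\Omega$ and has larger area than $\Omega$, whence $\Omega\subset B$. This gives $s\le9\ell^2$.

Finally, the components of $B\cap D$ are discs or annuli of area at most $s_0$, with total perimeter at most $\ell+\nu$. By Lemma 5 and the subadditivity of $\psi$,
$$\psi(s)\le\psi\big(\area(B\cap D)\big)+\psi(\area Q)\le\ell+\nu+2\nu .$$
\qed

Put $\sigma=\lambda^2/200$. We replace the metric of $\Sigma$ by a smooth one, so close to it that the total area $m$ satisfies
$$s_0<m\le\area S+\nu^2<4 ,$$
and that $s\le10\ell^2$ and $\psi(s)\le\ell+4\nu$ for all domains of area $s\le\sigma$. For $s>\nu$ we have $4\nu\le2\sqrt\nu\,\psi(s)$. Hence these domains satisfy $\ell^2\ge F(s)$, where
$$F(s)=\begin{cases}s/10&\hbox{if }s\le\nu,\\ (1-4\sqrt\nu)\,4s(P-s)&\hbox{if }\nu<s\le\sigma .\end{cases}$$

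\stm{Lemma 8.}{For every integer $N\ge1$, with $\beta=4\pi N/m$,
\begin{equation}\label{count}
m+\frac{\pi N}{1-4\sqrt\nu}\ \ge\ (N+1)\,P\,e^{-10\beta\nu}\big(1-e^{-N\sigma/4}\big).
\end{equation}}

\pf The metric makes $\Sigma$ a Riemann surface of genus zero. Give its holomorphic line bundle of degree $N$ a Hermitian metric of constant curvature. Then every nonzero holomorphic section $f$ satisfies $\triangle\log|f|^2=-\beta$ away from its zeros, where $\triangle=\operatorname{div}\operatorname{grad}$.

These sections form a space of dimension $N+1$. For an $L^2$-orthonormal basis, $\sum|f_i|^2\ge(N+1)/m$ at some point. A suitable unit linear combination $f$ therefore has
$$\int_\Sigma|f|^2=1,\qquad E:=\max|f|^2\ge\frac{N+1}m .$$
Let $w=\log(E/|f|^2)$ and $\mu(t)=\area\{w\le t\}$. Since $\triangle w=\beta\ne0$, the level sets of $w$ have measure zero. So $\mu$ is continuous and strictly increasing, with $\mu(0)=0$. At a regular value $t$, the Cauchy--Schwarz inequality, the divergence theorem and the coarea formula give
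$$\ell(\{w=t\})^2\le\int_{w=t}|\nabla w|\int_{w=t}\frac1{|\nabla w|}=\beta\,\mu(t)\,\mu'(t).$$
Put $G(s)=\beta\int_0^s r\,F(r)^{-1}dr$. As long as $\mu(t)\le\sigma$, the monotone function $G(\mu(t))$ has derivative at least 1 almost everywhere. Hence $\mu^{-1}(s)\le G(s)$ for $s\le\sigma$, and
$$\frac m{N+1}\ge\frac1E=\int_\Sigma e^{-w}=\int_0^me^{-\mu^{-1}(s)}ds\ge\int_0^\sigma e^{-G(s)}ds .$$
By the definition of $F$,
$$G(s)\le10\beta\nu-p\log\Big(1-\frac sP\Big),\qquad\hbox{where }\ p=\frac{\pi N}{m(1-4\sqrt\nu)} .$$
It follows that
$$m(p+1)\ge(N+1)\,P\,e^{-10\beta\nu}\Big(1-\big(1-\sigma/P\big)^{p+1}\Big).$$
Since $(p+1)/P\ge N/m\ge N/4$, this implies \eqref{count}. \qed

We now take $N=\lceil\lambda^{-3}\rceil$. Recall that $\nu\le2\lambda^8$, $\sigma=\lambda^2/200$ and $\beta\le4\pi N/s_0$. So each of $N\sqrt\nu$, $N\beta\nu$, $Ne^{-N\sigma/4}$ and $\nu^2$ is at most an absolute constant times $\lambda$. By \eqref{count}, there is an absolute constant $C$ with
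$$\area S\ \ge\ (N+1)P-\pi N-C\lambda\ =\ \pi-(N+1)(\pi-P)-C\lambda .$$
Here $\lambda\le\lambda_0$, $N+1\le3\lambda_k^{-3}$ and $\pi-P\le5\ep$.

Choose first $\lambda_0$ so that $C\lambda_0<\delta/4$. This determines $\lambda_k$. Then choose $\ep$ so that $15\ep\lambda_k^{-3}<\delta/4$ and $\pi\ep<\delta/2$. Both choices depend only on $\delta$, and they give $\area S\ge\pi-\delta/2$. By \eqref{cal}, the holomorphic map has area
$$\int_Su^*\omega\ge(1-\ep)(\pi-\delta/2)>\pi-\delta .$$
Lemma 1 is proved, and with it the Main Theorem and the Corollary. \qed

\begin{thebibliography}{BTZ}\small
\bibitem[Be]{Be} M. Berger, Sur les vari\'et\'es d'Einstein compactes, C. R. IIIe R\'eunion Math. Expression Latine (Namur, 1965), 35--55.
\bibitem[BP]{BP} C. Bavard and P. Pansu, Sur le volume minimal de $\R^2$, Ann. Sci. \'Ecole Norm. Sup. 19 (1986), 479--490.
\bibitem[Br]{Br} H. Bray, The Penrose inequality in general relativity and volume comparison theorems involving scalar curvature, Thesis, Stanford, 1997.
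\bibitem[BTZ]{BTZ} W. Ballmann, G. Thorbergsson and W. Ziller, Existence of closed geodesics on positively curved manifolds, J. Differential Geom. 18 (1983), 221--252.
\bibitem[CE]{CE} J. Cheeger and D. Ebin, Comparison Theorems in Riemannian Geometry, North-Holland, 1975.
\bibitem[CLZ]{CLZ} J. Chu, M.-C. Lee and J. Zhu, On diameter rigidity for K\"ahler manifolds with positive holomorphic sectional curvature, arXiv:2512.13097.
\bibitem[CMS]{CMS} K. Cho, Y. Miyaoka and N. I. Shepherd-Barron, Characterizations of projective space and applications to complex symplectic manifolds, Adv. Stud. Pure Math. 35 (2002), 1--88.
\bibitem[DS]{DS} V. Datar and H. Seshadri, Volume comparison and rigidity for positive holomorphic sectional curvature, arXiv:2608.15850.
\bibitem[Kl]{Kl} W. Klingenberg, Lectures on Closed Geodesics, Springer, 1978.
\bibitem[KN]{KN} S. Kobayashi and K. Nomizu, Foundations of Differential Geometry II, Interscience, 1969.
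\bibitem[Ku]{Ku} A. Kulikov, Functionals with extrema at reproducing kernels, Geom. Funct. Anal. 32 (2022), 938--949.
\bibitem[LNR]{LNR} Y. Liokumovich, A. Nabutovsky and R. Rotman, Contracting the boundary of a Riemannian 2-disc, Geom. Funct. Anal. 25 (2015), 1543--1574.
\bibitem[Mo]{Mo} S. Mori, Threefolds whose canonical bundles are not numerically effective, Ann. of Math. 116 (1982), 133--176.
\bibitem[MS]{MS} D. M\'aximo and H. Stufflebeam, Stability of convex spheres, arXiv:2312.13995.
\bibitem[NT]{NT} F. Nicola and P. Tilli, The Faber--Krahn inequality for the short-time Fourier transform, Invent. Math. 230 (2022), 1--30.
\bibitem[Ra]{Ra} H.-B. Rademacher, Critical values of homology classes of loops and positive curvature, J. Differential Geom. 119 (2021); arXiv:1707.09618.
\bibitem[Sh]{Sh} Z. Sha, The 2-systole on compact K\"ahler surfaces with positive scalar curvature, arXiv:2601.02901.
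\bibitem[Ti]{Ti} R. Tsiamis, Sharp systolic inequalities for K\"ahler manifolds, arXiv:2605.20178.
\bibitem[Tu]{Tu} Y. Tsukamoto, On K\"ahlerian manifolds with positive holomorphic sectional curvature, Proc. Japan Acad. 33 (1957), 333--335.
\bibitem[Wi]{Wi} J. Wi\'sniewski, On contractions of extremal rays of Fano manifolds, J. Reine Angew. Math. 417 (1991), 141--157.
\bibitem[Y]{Y} X. Yang, RC-positivity, rational connectedness and Yau's conjecture, Camb. J. Math. 6 (2018), 183--212.
\end{thebibliography}
\end{document}
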